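\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Graphs of Stably Matchable Pairs of Small Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graph of stably matchable pairs of a stable matching instance is the union of its stable matchings. Eppstein proved that recognizing these graphs is NP-complete, gave an algorithm with time $2^{O(w^4)}n$ for graphs of carving width $w$, and asked about graphs of bounded treewidth and about series-parallel graphs. We show that recognition takes linear time for treewidth two, and is NP-complete for planar graphs of treewidth three. For treewidth $t$ and maximum degree $\Delta$ we give an algorithm with time $t^{O(t\Delta)}n$, and for carving width $w$ one with time $w^{O(w)}n$. Under the exponential time hypothesis both exponents are optimal up to constant factors, the first throughout the range $t,\Delta\ge3$, even for planar graphs.
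\end{abstract}

\section{Introduction}

In the stable matching problem, each student ranks some of the residencies and each residency ranks some of the students. A matching of mutually acceptable pairs is \emph{stable} if there is no acceptable pair whose two members would each rather be together than keep what the matching gives them. Every instance has a stable matching~\cite{GS}, and it may have many. Their union is the \emph{graph of stably matchable pairs} of the instance. We call a bipartite graph \emph{realizable} if it arises in this way.

Eppstein~\cite{Epp} proved that testing realizability is NP-complete, even for planar subcubic graphs. He also gave a dynamic program for $n$-vertex graphs of treewidth $t$ and maximum degree $\Delta$. It runs in time $2^{O((t\Delta)^2)}n$, which is $2^{O(w^4)}n$ in terms of the carving width $w$. He asked whether the bound on the degree can be dropped and, as a first case, how hard the problem is for series-parallel graphs. We answer both questions, and we determine how the running time must depend on $t$, $\Delta$ and $w$.

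\subsection{New results}

\begin{itemize}
\item In Section~\ref{sec:sp} we characterize the realizable graphs of treewidth at most two: every component with more than two vertices must be matching-covered and have a 2-factor, and these conditions suffice. They can be tested in linear time (Theorem~\ref{thm:sp}).

\item In Section~\ref{sec:hard} we prove our main result, Theorem~\ref{thm:main}. For \emph{all} $t,\Delta\ge3$, a satisfiability problem with $\Omega(t\Delta\log t)$ variables can be encoded as the realizability of a planar graph of treewidth at most $t$ and maximum degree at most $\Delta$. In particular, realizability is NP-complete for planar graphs of treewidth three and bounded pathwidth (Corollary~\ref{cor:npc}). The exponential time hypothesis (ETH) then excludes the running times $t^{o(t\Delta)}n^{O(1)}$ and $w^{o(w)}n^{O(1)}$ (Corollary~\ref{cor:eth}). Without planarity, the problem remains NP-complete for treewidth three and bounded treedepth (Theorem~\ref{thm:td}).

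\item In Section~\ref{sec:alg} we match these lower bounds, with algorithms that run in time $t^{O(t\Delta)}n$ and $w^{O(w)}n$ (Theorem~\ref{thm:alg}).
\end{itemize}

\subsection{Related work}

We know of no progress on this recognition problem since~\cite{Epp}. Gupta, Saurabh and Zehavi~\cite{GSZ} studied treewidth for stable matching problems in which the preferences are given.

We describe realizations by intervals of time. This picture is due to Teo and Sethuraman~\cite{TS}, and an equivalent description by sequences of perfect matchings underlies Eppstein's exponential-time algorithm. Our reductions borrow two ideas from his: vertices of degree two force edges into the first or last matching, and a cycle of order relations expresses a not-all-equal condition. We also use the splicing of graphs along tight cuts~\cite{Lov}, betweenness constraints~\cite{Opa}, and the grouping of variables familiar from slightly superexponential lower bounds~\cite{LMS}. Our algorithms use dynamic programming over order types, a known method for temporal constraint problems. Dabrowski, Jonsson, Ordyniak and Osipov~\cite{DJOO} give a general treatment, with lower bounds for some of those problems.

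\section{Preliminaries}

Isolated vertices have no effect on realizability, so we assume that there are none. We use two standard facts~\cite{GI}. All stable matchings of an instance cover the same vertices. Given two stable matchings, assigning every student the better of their two partners gives a stable matching, and so does assigning every student the worse one.

We think of $T=[0,1)$ as time. An \emph{interval} is a nonempty set $I=[\ell(I),r(I))\subseteq T$. An interval other than $T$ is a \emph{prefix} if $\ell(I)=0$, a \emph{suffix} if $r(I)=1$, and \emph{interior} otherwise. A \emph{time set} is a finite union of intervals, and its \emph{runs} are its maximal intervals.

A \emph{schedule} of a bipartite multigraph assigns an interval to each edge so that, at every vertex, the intervals of the incident edges partition $T$. An edge is \emph{active} at the times in its interval, so the active edges always form a perfect matching. Schedules are preserved by increasing bijections of $T$ and by \emph{reflection}, which takes $[\ell,r)$ to $[1-r,1-\ell)$. The next lemma is essentially in~\cite{TS,Epp}.

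\begin{lemma}\label{lem:schedule}
A bipartite graph is realizable if and only if it has a schedule.
\end{lemma}

\begin{proof}
Given a schedule, make the edges the only acceptable pairs. Let students prefer earlier edges and residencies prefer later ones. The matching active at time $\tau$ is stable: an edge that has already ended is declined by its residency, and an edge that has not yet begun is declined by its student. Every edge lies in one of these matchings.

Conversely, let $M_1,\dots,M_q$ be the stable matchings of an instance that realizes the graph. They are all perfect. Apply a sorting network to this list, where a comparator replaces two matchings by the matchings of better and of worse partners. This sorts the list of partners of every student at once. In the resulting list of perfect matchings, each edge occupies a nonempty range of consecutive positions $i,\dots,j$. Give it the interval $[(i-1)/q,j/q)$.
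\end{proof}

Our constructions may use parallel edges, for the following reason.

\begin{lemma}\label{lem:simple}
From a bipartite multigraph $H$ of minimum degree at least two, we can construct a simple bipartite graph of linear size that is realizable if and only if $H$ has a schedule. The construction preserves planarity. It preserves upper bounds of three or more on the treewidth and on the degree, and adds at most four to the pathwidth and to the treedepth.
\end{lemma}

\begin{proof}
Replace each edge $uv$ by paths $uxyv$ and $xpqy$ through four new vertices. The structural claims are immediate. In a schedule of the new graph, $xp$ and $qy$ both receive the complement of the interval of $pq$. Hence $ux$ and $yv$ receive the same interval, which we give to $uv$. Conversely, suppose that $uv$ has interval $I$. The degree assumption gives $I\ne T$, so we can cut $T\setminus I$ into two intervals $E$ and $F$, with $E$ a prefix or a suffix. Give $I$ to $ux$ and $yv$, give $E$ to $xp$ and $qy$, give $T\setminus E$ to $pq$, and give $F$ to $xy$.
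\end{proof}

A \emph{coloring} of $T$ is a partition into time sets labeled by letters. Its \emph{word} lists the letters of its runs from left to right. Two colorings have the same word exactly when an increasing bijection of $T$ takes one to the other. The \emph{pattern} of a time set is the word obtained by coloring it $1$ and its complement $0$. For instance, an interior interval has pattern $010$.

We also use a simple fact about pathwidth. Suppose that mutually nonadjacent pieces of pathwidth at most $p$ are attached to a graph, and that the outside neighbors of each piece lie in one bag of a path decomposition. Then the width need only grow by $p+1$: repeat that bag, and add the bags of the piece to the copies.

\section{Which series-parallel graphs are realizable?}\label{sec:sp}

A graph is \emph{matching-covered} if each edge lies in a perfect matching. For graphs of treewidth two it is convenient to close $T$ into a circle. A \emph{circular schedule} assigns to each edge a half-open arc, neither empty nor the whole circle, so that the arcs at every vertex partition the circle.

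\begin{lemma}\label{lem:circular}
Let $G$ be a connected matching-covered bipartite multigraph of treewidth at most two, with at least two edges. Let $M_0$ and $M_1$ be any perfect matchings of $G$. Then $G$ has a circular schedule in which $M_0$ is active just after the point $0$ and $M_1$ is active just before it.
\end{lemma}

\begin{proof}
We use induction on the number of edges. If $G$ has two vertices, cut the circle into one arc per edge, and place $0$ inside an arc or between two arcs as required. Otherwise $G$ has at least four vertices and minimum degree at least two.

Suppose that $G$ has parallel edges $e$ and $e'$. Merge them, both in $G$ and in the two matchings, and apply induction to obtain an arc $A$ for the merged edge. If one matching uses $e$ and the other uses $e'$, then $0$ is interior to $A$; cut $A$ there and give each edge the appropriate piece. Otherwise we may assume that neither matching uses $e'$. Cut $A$ at an interior point other than $0$. At most one piece has $0$ in its closure, so we can give $e'$ a piece that does not, and give the other to $e$.

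Now suppose that $G$ is simple. We claim that two vertices of degree two are adjacent. If not, suppressing all vertices of degree two gives a loopless multigraph of treewidth at most two and minimum degree at least three. A simple graph of treewidth at most two has a vertex of degree at most two, so this multigraph has two parallel edges $uv$. Since $G$ is simple and bipartite, both come from vertices of degree two with neighbors $u$ and $v$. Every perfect matching matches those two vertices to $u$ and $v$. A third edge at $u$ then lies in no perfect matching, a contradiction.

Thus there is a path $uxyv$ in which $x$ and $y$ have degree two. Replace it by a new edge $uv$. The perfect matchings of the two graphs correspond bijectively, with $uv$ standing for $ux$ and $yv$, so the smaller multigraph satisfies the hypotheses. Apply induction, give the arc of $uv$ to both $ux$ and $yv$, and give its complement to $xy$.
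\end{proof}

\begin{theorem}\label{thm:sp}
A bipartite graph of treewidth at most two is realizable if and only if every component with more than two vertices is matching-covered and has a 2-factor. This can be tested in linear time.
\end{theorem}

\begin{proof}
Necessity was observed in~\cite{Epp}. In our terms, no edge of such a component can receive all of $T$, so the first and last matchings of a schedule are disjoint and form a 2-factor. For sufficiency, split a 2-factor into disjoint perfect matchings $M_0$ and $M_1$ and apply Lemma~\ref{lem:circular}. No arc has $0$ in its interior, so cutting the circle at $0$ gives a schedule. Both conditions are expressible in monadic second-order logic with edge sets, so Courcelle's theorem~\cite{Cou} tests them in linear time.
\end{proof}

This characterization already fails for $K_{3,3}-e$, a subdivision of $K_4$~\cite{Epp}.

\section{Hardness}\label{sec:hard}

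We reduce from \emph{exact-one satisfiability}. An instance consists of $N$ Boolean variables and a family of \emph{clauses}, each a set of two or three variables. The task is to make exactly one variable of every clause true. This variant of one-in-three satisfiability~\cite{Sch} is NP-hard by a standard linear-size reduction from 3SAT: clauses of size two supply negations, and $x\vee y\vee z$ becomes $\{\bar x,a,b\}$, $\{b,y,c\}$, $\{c,d,\bar z\}$ with four new variables. Under ETH, 3SAT cannot be solved in time subexponential in its number of clauses~\cite{IPZ}, so exact-one satisfiability cannot be solved in time $2^{o(N)}$.

We give two reductions. The first stores the variables in a long word on three letters and has treewidth three. The second stores them in the relative order of many intervals and handles larger treewidth.

\subsection{Patterns}

A \emph{patterned graph} is a bipartite multigraph of minimum degree at least two in which every edge is labeled by a pattern of length at least two. A \emph{solution} assigns to each edge a time set having that pattern or its reverse, so that the sets at every vertex partition $T$.

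\begin{lemma}\label{lem:pattern}
From a patterned graph $H$ with patterns of length at most $L$, we can construct in polynomial time a bipartite multigraph of minimum degree at least two that has a schedule if and only if $H$ has a solution. The construction preserves planarity and treewidth at most three, adds at most three to the pathwidth, and multiplies the maximum degree by at most $L$.
\end{lemma}

\begin{proof}
Consider an edge from a student $u$ to a residency $v$, with pattern $p_1\dots p_k$. Replace it by a new student $h$ and a new path $z_1y_1z_2\dots y_{k-1}z_k$, in which the $z_i$ are residencies. Join $z_i$ to $u$ if $p_i=1$ and to $h$ if $p_i=0$. Join $h$ to $v$ by as many parallel edges as there are ones in the pattern.

In a schedule, let $Z_i$ be the interval of the edge that joins $z_i$ to $u$ or $h$. By induction along the path, $y_iz_{i+1}$ receives the disjoint union $U_i=Z_1\cup\dots\cup Z_i$ and $z_iy_i$ receives its complement. At $z_k$ we find that the $Z_i$ partition $T$. For $i<k$, both $U_i$ and its complement are intervals, so $U_i$ is a prefix or a suffix. The $U_i$ are nested, so they are all of the same kind. Hence $Z_1,\dots,Z_k$ occur in this order or its reverse, and the set $X$ of times at which the gadget covers $u$ has the required pattern. The path covers $h$ exactly on $T\setminus X$, so the gadget covers $v$ exactly on $X$. Conversely, given $X$ with the required pattern, take the $Z_i$ to be the runs of $X$ and of its complement, and give the runs of $X$ to the edges $hv$.

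To draw the gadget, put $u$ above the path and put $h$ and $v$ below it. The bags $\{u,v,h\}$, $\{u,h,z_i,y_i\}$ and $\{u,h,y_i,z_{i+1}\}$ give the treewidth bound. The new vertices induce a graph of pathwidth at most two, and the degree bound is clear.
\end{proof}

\subsection{Ladders}

Fix three letters. A \emph{move} is an ordered pair of distinct letters, the \emph{donor} and the \emph{recipient}. The \emph{ladder} of a sequence of $m$ moves has a student $s$, a residency $s'$, and three paths from $s$ to $s'$, one \emph{rail} for each letter. For $j=1,\dots,m$ in order, move $j$ contributes two consecutive vertices $u_j^-,u_j^+$ to the rail of its donor, two consecutive vertices $v_j^-,v_j^+$ to the rail of its recipient, and a \emph{rung} $u_j^+v_j^-$. Vertices marked $+$ are students and those marked $-$ are residencies. The edges $u_j^-u_j^+$ and $v_j^-v_j^+$ are \emph{idle}, and the other rail edges are \emph{carrying}.

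Suppose that the edges have time sets that partition $T$ at every vertex, and let $R_j$ be the set on rung $j$. The edges at $s$ define a coloring $\chi_0$ of $T$. At move $j$, the set carried by the donor's rail contains $R_j$ and loses it, and the set carried by the recipient's rail gains it. Each idle edge has the complement of the larger of the two adjacent carried sets. Thus such assignments correspond exactly to sequences of colorings $\chi_0,\dots,\chi_m$ in which $\chi_j$ arises from $\chi_{j-1}$ by recoloring a time set $R_j$ from the donor to the recipient of move $j$. The \emph{final coloring} $\chi_m$ appears on the edges at $s'$.

Ladders are planar, because any two rails bound a face in which their rungs can be drawn in order. They also have a path decomposition of width three, which we call the \emph{sweep}. Keep a pointer on each rail, starting at $s$. Advance one pointer at a time, and each time form a bag from the three old positions and the new one. Bring two pointers to the ends of each rung in turn, and finish with a bag consisting of $s'$ and its neighbors.

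\begin{lemma}\label{lem:word}
Let $\omega=\omega_1\dots\omega_L$ be the word of a coloring with three letters, where $L\ge4$ and $\omega_1,\omega_2,\omega_3$ are distinct. There is a patterned ladder, with at most $2L$ moves and patterns of length at most $L+1$, such that the final colorings of its solutions are exactly the colorings whose word is $\omega$ or its reverse.
\end{lemma}

\begin{proof}
We first describe an intended sequence of colorings, starting with the word $\omega_1\omega_2\omega_3$. The current word will be $\omega_1\dots\omega_i$, possibly preceded by one extra letter, and before each move its first and last letters will differ. One move can change the first letter to any other: recolor the whole first run if there is an extra letter, and a proper initial part of it if there is none. While $i<L$, use such a move if necessary to make the first letter differ from both $\omega_i$ and $\omega_{i+1}$. Then recolor a proper final part of the last run with $\omega_{i+1}$. When $i=L$, remove any extra letter by recoloring its run with $\omega_1$. Label each edge of the ladder of these moves by the pattern that it has in this sequence.

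The intended solution ends with the word $\omega$. Applying increasing bijections and reflection gives every final coloring claimed.

In an arbitrary solution, the patterns at $s$ force $\chi_0$ to have the word $\omega_1\omega_2\omega_3$ or its reverse. By reflection we may assume the former. Suppose that $\chi_{j-1}$ has the intended word. The set $R_j$ is a prefix or suffix of $T$, and has the donor's color. Only one end of $T$ has this color, so $R_j$ lies in the intended end run. The number of runs in the donor's next pattern determines whether $R_j$ is all of that run or a proper part. Hence $\chi_j$ has the intended word, and the result follows by induction.
\end{proof}

This lemma lets us \emph{impose} the word $\omega$ at a vertex $v$ of degree three in a patterned graph. Suppose that the edges at $v$ are named by the three letters, and have the patterns of these letters in $\omega$. Take the ladder of Lemma~\ref{lem:word}, exchanging its two sides if necessary so that $s'$ and $v$ lie on opposite sides. Delete $v$ and $s'$, and join their loose edges in pairs by letter. This preserves bipartiteness. It also preserves planarity, since three edges have only one cyclic order up to mirror image.

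What remains of the ladder has a surplus of one vertex on one side, and all three joined edges attach to that side. So, in any solution, exactly one of them is active at each time. The solution therefore splits into solutions of the original graph and of the ladder. By Lemma~\ref{lem:word}, the solutions of the original graph that arise in this way are exactly those in which the coloring at $v$ has word $\omega$ or its reverse.

\subsection{Treewidth three}

\begin{lemma}\label{lem:three}
An exact-one instance with $N$ variables can be transformed in polynomial time into a planar bipartite graph of treewidth at most three, pathwidth $O(1)$ and maximum degree $O(N)$ that is realizable if and only if the instance is satisfiable.
\end{lemma}

\begin{proof}
Put $h=N+1$. Add $N+2$ variables that occur in no clause, and number the variables $x_1,\dots,x_{2h}$ so that $x_1$ is a new one. Any satisfying assignment extends to one in which $x_1$ is false and exactly $h$ variables are true. We encode such an assignment by a coloring with word
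\[
\xi_1\,\mathtt a\,\xi_2\,\mathtt a\cdots\xi_{2h}\,\mathtt a,
\]
where $\xi_i=\mathtt b$ if $x_i$ is true and $\xi_i=\mathtt c$ if it is false. To check a clause $Q$, for each $x_i\in Q\cup\{x_1\}$ we recolor a proper initial part of the $i$th run of $\mathtt a$ with $\mathtt b$. We then count the runs of $\mathtt b$ and undo the change.

Accordingly, take a ladder with two moves for each clause $Q$: first from $\mathtt a$ to $\mathtt b$, and then from $\mathtt b$ to $\mathtt a$. Give it the following patterns.
\begin{itemize}
\item Rail $\mathtt c$, which is a single edge, has $(10)^h$.
\item Every carrying edge of rail $\mathtt a$ has $(01)^{2h}$.
\item The carrying edge of rail $\mathtt b$ between the two moves for $Q$ has $0(10)^{h+|Q|}$. The other carrying edges of this rail have $0(10)^h$.
\item The two rungs for $Q$ have $0(10)^{|Q|+1}$.
\item An idle edge has the complement of the preceding pattern on a donor's rail, and of the following pattern on a recipient's rail.
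\end{itemize}
At both vertices where a rung for $Q$ meets rail $\mathtt a$, name the idle edge $\mathtt o$, the rung $\mathtt r$ and the carrying edge $\mathtt a$. Impose there the word $\omega_Q$ made of $2h$ blocks, of which the $i$th is $\mathtt{ora}$ if $x_i\in Q\cup\{x_1\}$ and $\mathtt{oa}$ otherwise. Its first three letters are distinct, as Lemma~\ref{lem:word} requires.

A satisfying assignment gives a solution by the recolorings just described. Indeed, the first move for $Q$ creates one new run of $\mathtt b$ for each false variable of $Q\cup\{x_1\}$, and there are $|Q|$ of these.

Conversely, take a solution, and let $A_j$, $B_j$ and $C$ be the color classes of $\chi_j$. The class $C$ does not depend on $j$. By reflection, assume that $0\in C$. Then each $A_j$ has pattern exactly $(01)^{2h}$. Call the run of $T\setminus A_j$ just before the $i$th run of $A_j$ its $i$th \emph{gap}. The idle edges of rail $\mathtt a$ are active at time $0$, so none of the imposed words is reversed. Hence a move for $Q$ changes $A_j$ only by shortening or extending its $i$th run at the left end, for each $x_i\in Q\cup\{x_1\}$. The parts removed or added are disjoint from $C$. So whether the $i$th gap meets $C$ is independent of $j$. Make $x_i$ false if it does, and true otherwise. In particular, $x_1$ is false.

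For even $j$, the sets $B_j$ and $C$ have $2h$ runs in total and fill the $2h$ gaps, so every gap is a single run of one of them. The next move, for a clause $Q$, therefore creates a new run of $\mathtt b$ for each false variable of $Q\cup\{x_1\}$, and merely lengthens a run for each true one. The patterns require exactly $|Q|$ new runs. Thus exactly one variable of $Q$ is true.

The patterned graph is planar and subcubic, and its patterns have length $O(N)$. To bound its width, subdivide the edge of rail $\mathtt a$ between the two rungs of each clause; this cannot decrease treewidth or pathwidth. The vertices with imposed words are now pairwise nonadjacent. Sweep the main ladder, letting the pointer on rail $\mathtt a$ jump over each such vertex while the pointer on rail $\mathtt b$ is at the other end of its rung. The bag of this jump contains the three neighbors $p_1,p_2,p_3$ of the vertex. They are joined to the neighbors $q_1,q_2,q_3$ of $s'$ in the ladder that imposes the word. Attach to this bag the path of bags
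\[
\{p_1,p_2,p_3,q_1\},\qquad\{p_2,p_3,q_1,q_2\},\qquad\{p_3,q_1,q_2,q_3\},
\]
followed by the reversed sweep of that ladder, with $s'$ omitted. This is a tree decomposition of width three. Each attached ladder has pathwidth at most three and has its outside neighbors in one bag of the main sweep, so the pathwidth is bounded. Lemmas~\ref{lem:pattern} and~\ref{lem:simple} complete the proof.
\end{proof}

\subsection{Gates}

For the second reduction we work directly with schedules. A \emph{ring} is a cycle with some pairwise nonadjacent vertices designated as \emph{ports}. Each port has one further edge, its \emph{wire}, and the other vertices have degree two. We mark a port $+$ if it is a student and $-$ if it is a residency. Any cyclic sequence of at least two signs can be obtained, by joining consecutive ports with paths of length two or three.

\begin{lemma}\label{lem:ring}
Intervals on the wires at ports $1,\dots,q$ of a ring extend to a schedule of the ring if and only if there are numbers $z_0,z_1,\dots,z_q=z_0$ in $(0,1)$ such that the $i$th interval has endpoints $z_{i-1}$ and $z_i$, and the increases $z_{i-1}<z_i$ occur either exactly at the ports marked $+$ or exactly at those marked $-$.
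\end{lemma}

\begin{proof}
Every ring edge meets a vertex of degree two, so it receives a prefix or a suffix. Adjacent edges have disjoint intervals, so prefixes and suffixes alternate around the ring. All ring edges between ports $i$ and $i+1$ have the form $[0,z_i)$ or $[z_i,1)$ for one number $z_i$. Suppose that, going around the ring, the prefixes are on the edges that enter students. Then the $i$th wire must receive $[z_{i-1},z_i)$ at a student and $[z_i,z_{i-1})$ at a residency. The other alternation is the reflection of this one. The same assignments prove the converse.
\end{proof}

Write $I\prec J$ if $r(I)<\ell(J)$. Two intervals are \emph{separated} if $I\prec J$ or $J\prec I$. A sequence of intervals is \emph{monotone} if it is increasing or decreasing under $\prec$.

We build planar circuits from parallel horizontal \emph{tracks}. A \emph{gate} occupies consecutive tracks. Its input wires arrive from the left at students, and its output wires leave to the right from residencies, so circuits are bipartite. We use the same name for a wire and its interval. There are three basic gates.

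\begin{description}
\item[The order gate] has inputs $I,J,K$ and outputs $I',J',K'$. It is a ring whose ports, in cyclic order, have the wires and signs
\[
I^+,\ P^+,\ J^+,\ Q^+,\ K^+,\ {K'}^-,\ Q^-,\ {J'}^-,\ P^-,\ {I'}^-.
\]
Here $P$ and $Q$ are noncrossing chords inside the ring. Up to reflection, Lemma~\ref{lem:ring} gives $z_0<\dots<z_5>\dots>z_{10}=z_0$. The chords force $z_i=z_{10-i}$ for $1\le i\le4$. Thus the gate can be scheduled exactly when $I'=I$, $J'=J$, $K'=K$, and $(I,J,K)$ is a monotone sequence of interior intervals.

\item[The swap gate] has inputs $I,J$ and outputs $J',I'$, from top to bottom. It has an outer ring with ports
\[
I^+,\ S_1^+,\ J^+,\ S_2^-,\ {I'}^-,\ S_3^+,\ {J'}^-,\ S_4^-,
\]
and inside it a second ring with ports $S_1^-,S_2^+,S_3^-,S_4^+$. Up to reflection, the outer ring gives
\[
S_1=[r(I),\ell(J)),\quad S_2=[r(I'),r(J)),\quad S_3=[\ell(I'),r(J')),\quad S_4=[\ell(I),\ell(J')).
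\]
The inner ring says that cyclically consecutive intervals $S_i$ share, alternately, their left and their right endpoints. Since $\ell(J)\ne r(J)$, the intervals $S_1$ and $S_2$ must share their left endpoints. The four resulting equalities say exactly that $I'=I$ and $J'=J$. Given this, all four $S_i$ are nonempty exactly when $I\prec J$. Thus the gate can be scheduled exactly when $I'=I$, $J'=J$, and $I$ and $J$ are separated interior intervals.

\item[The pinch] on $e$ tracks consists of a student that receives all the inputs, a residency that emits all the outputs, and $e+1$ parallel edges between them. Its degree is $2e+1$. It forces the union of the inputs to equal the union of the outputs. Any $e$ pairwise separated interior intervals can pass through it unchanged, because the complement of their union has $e+1$ runs.
\end{description}

To apply a gate to arbitrary tracks, we bring them together by swap gates and undo the swaps afterwards. This is always possible when the intervals on the tracks are interior and pairwise separated.

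\begin{lemma}\label{lem:nae}
Given at most nine tracks and pairs $(I_1,J_1),\dots,(I_q,J_q)$ of them, with $2\le q\le6$, there is a planar subcubic gate of bounded size with the following properties. In every schedule its outputs equal its inputs, each listed pair is separated, and the relations $I_i\prec J_i$ are neither all true nor all false. Conversely, it can be scheduled for any pairwise separated interior inputs that satisfy the last condition.
\end{lemma}

\begin{proof}
Below the given tracks add auxiliary tracks $C_i,U_i,V_i$ for $1\le i\le q$, and write $C_{q+1}=C_1$. For each $i$ apply order gates to
\[
(I_i,J_i,U_i),\quad(J_i,U_i,V_i),\quad(C_i,C_{i+1},U_i),\quad(C_{i+1},U_i,V_i).
\]
Close the auxiliary tracks into loops by nested wires passing underneath. In a schedule, $I_i\prec J_i$ holds if and only if $U_i\prec V_i$, and hence if and only if $C_i\prec C_{i+1}$. These last comparisons cannot all point the same way around the cycle.

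Conversely, if they do not all point the same way, some linear order of the $C_i$ agrees with them. Place short intervals $C_i$ in that order. If $I_i\prec J_i$, place $U_i\prec V_i$ after the inputs and all the $C_j$. Otherwise place $V_i\prec U_i$ before them. All these intervals can be kept interior and pairwise separated.
\end{proof}

\subsection{Larger treewidth}

\begin{lemma}\label{lem:large}
Let $d\ge2$, and let $k\ge2$ be a power of two. An exact-one instance with at most $dk\log_2k$ variables can be transformed, in time polynomial in $d$ and $k$, into a planar bipartite graph of pathwidth $O(k)$ and maximum degree at most $2d-1$ that is realizable if and only if the instance is satisfiable.
\end{lemma}

\begin{proof}
After adding unused variables, divide the variables into groups of size $\log_2k$, indexed by pairs $(j,i)$ with $1\le j\le d$ and $1\le i\le k$. Number the truth assignments of each group from $1$ to $k$, and call these its \emph{values}. We use an interval $X_{j,i}$ for each group, and reference intervals $Y_{j,p}$ for $1\le j\le d$ and $0\le p\le k$. They are subject to the following \emph{tests}.
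\begin{enumerate}
\item Every three consecutive $Y_{j,p}$, in lexicographic order of $(j,p)$, form a monotone sequence.
\item Each sequence $(Y_{j,0},X_{j,i},Y_{j,k})$ is monotone.
\item Take any clause, and any choice of values for the groups meeting it that violates the clause. For each of these groups $(j,i)$, with chosen value $p$, list the pairs $(Y_{j,p-1},X_{j,i})$ and $(X_{j,i},Y_{j,p})$. The listed pairs satisfy the conditions of Lemma~\ref{lem:nae}.
\end{enumerate}

Given a satisfying assignment, choose pairwise separated interior intervals, with the $Y_{j,p}$ increasing and with $Y_{j,p-1}\prec X_{j,i}\prec Y_{j,p}$ when group $(j,i)$ has value $p$. In each test of the third kind some group does not have its chosen value, so exactly one of its two relations holds. Thus all tests pass.

Conversely, suppose that all tests pass. By reflection, the $Y_{j,p}$ are increasing. Give group $(j,i)$ the value $p$ for which $\ell(Y_{j,p-1})\le\ell(X_{j,i})<\ell(Y_{j,p})$. If these values violated a clause, then in the corresponding test all pairs would be separated and all their relations true. So the instance is satisfiable.

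We now build a circuit that performs the tests. Give each interval a track. Arrange the tracks in $2k+1$ \emph{cables} of $d$ consecutive tracks, each of the form $X_{1,i},\dots,X_{d,i}$ or $Y_{1,p},\dots,Y_{d,p}$. The circuit has one \emph{round} for each test, consisting of three steps.
\begin{itemize}
\item In each cable, apply an order gate to every three consecutive tracks.
\item Move the at most nine tracks of the test to the top, one after another, by swap gates. Apply the gate for the test, and undo the swaps.
\item In each cable, apply one pinch to the first track and another to the remaining $d-1$ tracks.
\end{itemize}
Join the outputs of the last round to the inputs of the first, so that the tracks become concentric circles. The result is a planar bipartite multigraph of maximum degree $2d-1$.

The intervals obtained above from a satisfying assignment increase along each cable, so they extend to a schedule. Conversely, in any schedule only the pinches could change the interval on a track. For $d=2$ they cannot, since each has a single track. For $d\ge3$, the intervals of a cable form a monotone sequence both before and after its pinches, by the first steps of the current and next rounds. The first interval is unchanged. The others have the same union and, being separated, are the runs of this union. A monotone sequence is determined by its first member and the set of its other members. Hence every track has the same interval in all rounds, and these intervals pass all the tests.

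It remains to bound the pathwidth. Let $P_\rho$ be the set of $4(2k+1)$ pinch vertices of round $\rho$, and let $P_0$ be this set for the last round. For each round $\rho$ and each vertical track position, form a bag from $P_0\cup P_{\rho-1}\cup P_\rho$ and all vertices of the other gates of that round that occupy that position. There are $O(1)$ such gates, each of bounded size, so the bag has size $O(k)$. List the bags by round, and within a round from top to bottom. Each gate occupies consecutive positions, and each wire between gates runs along one position in one round. So this is a path decomposition. Finally, apply Lemma~\ref{lem:simple}.
\end{proof}

\subsection{The overall reduction}

\begin{theorem}\label{thm:main}
There is a constant $c>0$ with the following property. Given integers $t,\Delta\ge3$ and an exact-one instance with at most $c\,t\Delta\log_2t$ variables, we can construct, in time polynomial in $t$ and $\Delta$, a planar bipartite graph that is realizable if and only if the instance is satisfiable. The graph has treewidth at most $t$, pathwidth $O(t)$, and maximum degree at most $\Delta$.
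\end{theorem}

\begin{proof}
Choose a constant $\alpha\ge2$ so that the degree in Lemma~\ref{lem:three} is at most $\alpha N$ and the pathwidth in Lemma~\ref{lem:large} is at most $\alpha k$. If $t<2\alpha$ and $c$ is small enough, the instance has at most $\Delta/\alpha$ variables, and we use Lemma~\ref{lem:three}. Otherwise let $k$ be the largest power of two with $\alpha k\le t$, and let $d=\lceil\Delta/2\rceil$. Then $k,d\ge2$, $2d-1\le\Delta$, and $dk\log_2k=\Omega(t\Delta\log t)$. So Lemma~\ref{lem:large} applies when $c$ is small enough.
\end{proof}

Realizability is in NP~\cite{Epp}, so the case $t=3$ gives the following.

\begin{corollary}\label{cor:npc}
Realizability is NP-complete for planar bipartite graphs of treewidth at most three and bounded pathwidth.
\end{corollary}

\begin{corollary}\label{cor:eth}
Assume ETH. Let $t=t(N)\ge3$ and $\Delta=\Delta(N)\ge3$ be integers, computable in time polynomial in $N$, with $t\Delta\log t=\Theta(N)$. No algorithm, given $N$ and an $n$-vertex planar bipartite graph of treewidth at most $t$ and maximum degree at most $\Delta$, tests realizability in time $t^{o(t\Delta)}n^{O(1)}$. In particular, there is no algorithm with time $2^{o(\Delta)}n^{O(1)}$ for planar graphs of treewidth three, and none with time $w^{o(w)}n^{O(1)}$ for planar subcubic graphs of carving width $w$.
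\end{corollary}

\begin{proof}
Given an exact-one instance with $N$ variables, apply Theorem~\ref{thm:main} with $t(KN)$ and $\Delta(KN)$ for a large constant $K$. The graph has size polynomial in $N$, so the supposed algorithm would decide the instance in time $2^{o(N)}$. For the last statement take $\Delta=3$, and use the fact that the carving width is $O(t\Delta)$~\cite{EppW}.
\end{proof}

\subsection{Bounded treedepth}

If we give up planarity, we can also avoid long paths.

\begin{theorem}\label{thm:td}
Realizability is NP-complete for bipartite graphs of treewidth at most three and treedepth at most $18$.
\end{theorem}

\begin{proof}
Given positive integers $s_1,\dots,s_q$ in unary with sum $mB$, it is NP-hard to decide whether they can be divided into $m$ groups of sum $B$, since this includes 3-partition~\cite{GJ}. Form a patterned graph with students $a,b,c'$, residencies $a',b',c$, and edges
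\[
aa'\colon 1(01)^{mB},\qquad bb'\colon 1(01)^{m(B+1)},\qquad cc'\colon 1(01)^m.
\]
An \emph{item} of size $s$ consists of a new residency $e$ and a new student $f$, with edges
\[
ea\colon 0(10)^s,\qquad eb\colon 0(10)^{s+1},\qquad ef\colon 101,\qquad fc\colon 010.
\]
Add an item of each size $s_i$. Also add $m$ \emph{bins}, which are copies of an item of size $B$, with sides exchanged, attached to $a',b',c'$.

In a solution, the sets of $ea$ and $eb$ partition the interval of $fc$. Their runs alternate, beginning and ending with $eb$. The intervals of the items partition the complement of the set of $cc'$, and so do the intervals of the bins. This complement has $m$ runs, so the bin intervals are its runs, and every item interval lies in one of them. The complement of the set of $aa'$ has $s_i$ runs strictly inside the $i$th item interval, and $B$ runs inside each bin interval. So the items in each bin have total size $B$. Conversely, a division into groups gives a solution by placing the items of each group side by side. The patterned graph has treewidth at most three and treedepth at most eight.

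We now remove the patterns without using long paths. Consider an edge from a student $u$ to a residency $v$ whose pattern has $n_1$ ones and $n_0$ zeros, and put $k=n_0+n_1-1\ge2$. Replace it by a path $h\,h'h''v$, whose edges have multiplicities $n_1,n_0,n_1$, together with a vertex $g$ and vertices $y_i,z_i$ for $1\le i\le k$. Add edges $uz_i$, $hz_i$ and $gy_i$, and two parallel edges $y_iz_i$.

In a schedule, the intervals of the $k$ edges $gy_i$ partition $T$, and each is split between $uz_i$ and $hz_i$. So the set $X$ on which the gadget covers $u$ has a pattern of length at least $k+1$. The three groups of parallel edges along the path receive $X$, $T\setminus X$ and $X$. Hence $X$ has at most $n_1$ runs and its complement has at most $n_0$, and $X$ has the required pattern or its reverse. Conversely, given such an $X$, cut $T$ into $k$ intervals, each having one boundary point of $X$ in its interior, and give them to the edges $gy_i$. The rest of the gadget can then be scheduled as just described.

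The bags $\{u,v,h\}$, $\{v,h,h',h''\}$, $\{u,h,g,z_i\}$ and $\{g,y_i,z_i\}$ show that the treewidth stays at most three. Removing $h,h',h'',g$ leaves the new vertices in components of size two, so the treedepth grows by at most six. Lemma~\ref{lem:simple} adds at most four more.
\end{proof}

\section{Exact algorithms}\label{sec:alg}

A tuple of time sets defines a coloring of $T$, in which the color of a time records which sets contain it. Call the word of this coloring the \emph{type} of the tuple.

\begin{lemma}\label{lem:dp}
Consider variables that range over the time sets with at most $r$ runs, and a tree decomposition of these variables with bags of size at most $b$. Suppose that each bag has a constraint that depends only on the type of its variables and can be checked in time polynomial in $br$. Then we can decide whether all the constraints can be satisfied in time $(2b)^{O(br)}$ per bag.
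\end{lemma}

\begin{proof}
A type is specified by the color at time $0$ and a chronological list of at most $2br$ endpoints. For each endpoint we record its variable, and whether it coincides with the previous endpoint. So a bag has at most $2^b(2b+1)^{2br}$ types, and we can list them.

Working upward from the leaves, keep a type for a bag if it satisfies the constraint there and, for each child, agrees on the shared variables with some type kept for that child. By induction, the kept types are exactly those that extend to a solution of the subtree. Indeed, if two tuples have the same type on their shared variables, an increasing bijection of $T$ makes them equal on those variables. We can apply this bijection to the entire solution for the child without violating any constraint. Comparing all pairs of types across each tree edge takes the stated time.
\end{proof}

A \emph{carving} of a graph is a subcubic tree whose leaves are the vertices of the graph. Each graph edge defines a path between two leaves. The carving width is the minimum, over all carvings, of the largest number of these paths that use one tree edge.

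\begin{theorem}\label{thm:alg}
Realizability of an $n$-vertex bipartite graph can be tested in time $t^{O(t\Delta)}n$ if it has treewidth at most $t$ and maximum degree $\Delta$, and in time $w^{O(w)}n$ if it has carving width at most $w$, where $t,w\ge2$.
\end{theorem}

\begin{proof}
A tree decomposition of width $O(t)$ with $O(n)$ nodes can be found in time $2^{O(t)}n$~\cite{BDD}. Root it and duplicate nodes, so that every node has at most two children and every edge is assigned to a node of its own whose bag contains both endpoints. There are now $O(tn)$ nodes. Use a variable $I_e$ for each edge $e$. For each node $x$ and each vertex $v$ in its bag, use a variable $X_{x,v}$, standing for the times at which $v$ is covered by edges assigned within the subtree of $x$. The constraints at $x$ are as follows.
\begin{itemize}
\item If an edge $e$ is assigned to $x$, then $I_e$ is an interval.
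\item Each $X_{x,v}$ is the disjoint union of the sets $X_{y,v}$ for the children $y$ whose bags contain $v$, together with $I_e$ if $e$ is assigned to $x$ and incident to $v$.
\item If $x$ is the highest node whose bag contains $v$, then $X_{x,v}=T$.
\end{itemize}
The solutions correspond exactly to schedules, and in a solution every set has at most $\Delta$ runs. The variables mentioned at each node form the bags of a tree decomposition, of size $O(t)$. Lemma~\ref{lem:dp} gives the first bound.

For the second, consider a carving of width $w$. Assign to each tree node the graph edges whose paths visit it. There are at most $3w/2$ of these, and edges that share a vertex meet at its leaf. So the graph has degree at most $w$, and its line graph has treewidth $O(w)$. Use~\cite{BDD} to find a tree decomposition of the line graph of width $O(w)$, in time $2^{O(w)}n$. The edges at any vertex form a clique in the line graph, so they lie in a common bag. Impose there the constraint that their variables $I_e$ are intervals that partition $T$. Lemma~\ref{lem:dp}, with $b=O(w)$ and $r=1$, gives the second bound.
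\end{proof}

\section{Conclusions and open problems}

Recognizing graphs of stably matchable pairs passes from linear time to NP-completeness between treewidth two and treewidth three. From treewidth three onward, assuming ETH, the optimal dependence on treewidth and degree is $t^{\Theta(t\Delta)}$ and the optimal dependence on carving width is $w^{\Theta(w)}$. Planarity changes neither of these.

We have not tried to minimize the pathwidth in Corollary~\ref{cor:npc} or the treedepth in Theorem~\ref{thm:td}. What are the exact thresholds for these two parameters? Dense graphs also remain open, since both our bounds and those of~\cite{Epp} have exponents at least quadratic in $n$ for them. Can realizability be tested in time $2^{o(n^2)}$?

\begin{thebibliography}{99}

\bibitem{BDD} H.~L. Bodlaender, P.~G. Drange, M.~S. Dregi, F.~V. Fomin, D.~Lokshtanov, and M.~Pilipczuk. A $c^kn$ 5-approximation algorithm for treewidth. \emph{SIAM J. Comput.} 45:317--378, 2016.

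\bibitem{Cou} B.~Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. \emph{Inform. and Comput.} 85:12--75, 1990.

\bibitem{DJOO} K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, and G.~Osipov. Solving infinite-domain CSPs using the patchwork property. arXiv:2107.01428, 2021.

\bibitem{EppW} D.~Eppstein. The effect of planarization on width. \emph{J. Graph Algorithms Appl.} 22:461--481, 2018.

\bibitem{Epp} D.~Eppstein. The graphs of stably matchable pairs. In \emph{WG 2021}, LNCS 12911, pages 349--360, 2021. arXiv:2010.09230.

\bibitem{GS} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly} 69:9--15, 1962.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{GSZ} S.~Gupta, S.~Saurabh, and M.~Zehavi. On treewidth and stable marriage: Parameterized algorithms and hardness results (complete characterization). \emph{SIAM J. Discrete Math.} 36, 2022.

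\bibitem{GI} D.~Gusfield and R.~W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63:512--530, 2001.

\bibitem{LMS} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Slightly superexponential parameterized problems. \emph{SIAM J. Comput.} 47:675--702, 2018.

\bibitem{Lov} L.~Lov\'asz. Matching structure and the matching lattice. \emph{J. Combin. Theory Ser. B} 43:187--222, 1987.

\bibitem{Opa} J.~Opatrny. Total ordering problem. \emph{SIAM J. Comput.} 8:111--114, 1979.

\bibitem{Sch} T.~J. Schaefer. The complexity of satisfiability problems. In \emph{STOC 1978}, pages 216--226.

\bibitem{TS} C.-P. Teo and J.~Sethuraman. The geometry of fractional stable matchings and its applications. \emph{Math. Oper. Res.} 23:874--891, 1998.

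\end{thebibliography}
\end{document}
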